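# Quotients of quasi-abelian categories by Serre subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quasi-abelian category $\mathcal E$ has a well-behaved quotient by every Serre subcategory $\mathcal A$. The quotient $\mathcal E/\!\!/\mathcal A$ is an exact category, the quotient functor has kernel $\mathcal A$ and induces a Verdier localization of bounded derived categories, and Quillen's localization sequence in $K$-theory holds. No filtering or percolating condition is imposed, and in general there is no calculus of fractions. Under chain conditions, the quotient is again quasi-abelian.

The construction applies more generally to exact and one-sided exact categories with admissible kernels. We also show that the one-sided exact categories are precisely the localizations of exact categories at percolating subcategories.

## 1. Introduction

The quotient of an abelian category by a Serre subcategory comes with three basic theorems. The subcategory is the kernel of the quotient functor [Ga], the quotient induces a Verdier localization of derived categories [Mi], and there is a long exact sequence of $K$-groups [Qu]. Quotients of exact categories were constructed by Cardenas [Ca], Schlichting [Sc], and Henrard and van Roosmalen [HR1, HR2]. Each construction imposes a further condition on the subcategory, which provides a calculus of fractions. The most general of these conditions is that the subcategory be *percolating*.

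The examples motivating [HR1], such as locally compact modules and filtered modules, are quasi-abelian. In a quasi-abelian category, a Serre subcategory is percolating if and only if it is closed under all subobjects or under all epimorphic quotients [HR1, proposition 1.4]. This is a severe restriction. Among separable Banach spaces, the only non-zero proper percolating subcategory consists of the finite-dimensional spaces. Reflexive Banach spaces, nuclear Fréchet spaces and compactly generated abelian Lie groups all form Serre subcategories that are not percolating.

In this paper, we remove the condition. Following [HR1], a *weak isomorphism* is a finite composition of inflations with cokernel in $\mathcal A$ and deflations with kernel in $\mathcal A$. We write $\mathbf D^b_{\mathcal A}(\mathcal E)$ for the thick subcategory of $\mathbf D^b(\mathcal E)$ generated by $\mathcal A$.

**Theorem 1.1.** *Let $\mathcal A$ be any Serre subcategory of a quasi-abelian category $\mathcal E$. There is an exact functor $Q\colon\mathcal E\to\mathcal E/\!\!/\mathcal A$ to an exact category with the following properties.*

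1. *$Q$ is 2-universal among exact functors to exact categories that vanish on $\mathcal A$.*
2. *$Q(X)=0$ if and only if $X\in\mathcal A$, and $Q(f)=0$ if and only if $f$ factors through $\mathcal A$.*
3. *$Q$ induces an equivalence $\mathbf D^b(\mathcal E)/\mathbf D^b_{\mathcal A}(\mathcal E)\simeq\mathbf D^b(\mathcal E/\!\!/\mathcal A)$.*
4. *$K(\mathcal A)\to K(\mathcal E)\to K(\mathcal E/\!\!/\mathcal A)$ is a fibre sequence of connective spectra. The corresponding sequence in homotopy $K$-theory is a fibre sequence in all degrees.*
5. *$Q(f)$ is invertible if and only if $f$ is a weak isomorphism.*

The kernel of an exact functor is always a Serre subcategory, so the hypothesis on $\mathcal A$ is necessary as well as sufficient.

The weak isomorphisms may fail both Ore conditions, and $Q$ may preserve neither kernels nor cokernels (§7.2). We therefore construct the quotient inside the Verdier quotient. The main point is to show that no morphisms of negative degree arise there between objects of $\mathcal E$ (proposition 3.6). For this, we embed $\mathcal E$ in an abelian category. There $\mathcal A$ generates a subcategory $\mathcal W$ that is closed under kernels, cokernels and extensions. Although $\mathcal W$ need not be a Serre subcategory, it behaves like one for morphisms whose target lies in $\mathcal E$.

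### 1.1. Exact and one-sided exact categories

The proof uses only the following axiom. We call a kernel *admissible* if it is an inflation.

**(K)** Every morphism with source in $\mathcal A$ has an admissible kernel.

**Theorem 1.2.**

1. *Statements (1)–(4) of theorem 1.1 hold for every exact category $\mathcal E$ and every Serre subcategory $\mathcal A$ satisfying (K) or its dual.*
2. *Statements (1)–(3) hold for every Serre subcategory of a deflation-exact category in which all morphisms have admissible kernels. Statement (4) holds after passing to the exact hull and to the extension closure of $\mathcal A$ in it.*

The second part covers all deflation quasi-abelian categories and the additive regular categories of [HKRW]. Some hypothesis is needed: for a general exact category, statements (3) and (4) are false, even when all kernels and cokernels exist (example 7.1).

### 1.2. Quasi-abelian quotients

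The quotient in theorem 1.1 need not have cokernels (example 7.2). Under chain conditions, however, we obtain the analogue of Gabriel's theorem. We call $\mathcal E$ *noetherian* if every ascending chain of subobjects of an object stabilizes. Here subobjects are given by arbitrary monomorphisms.

**Theorem 1.3.** *Let $\mathcal E$ be a quasi-abelian category such that $\mathcal E$ and $\mathcal E^{op}$ are noetherian. Then $\mathcal E/\!\!/\mathcal A$ is quasi-abelian for every Serre subcategory $\mathcal A$.*

In [HR1, §8], this conclusion is obtained, without chain conditions, for subcategories that are percolating on both sides.

### 1.3. Localizations at percolating subcategories

For a percolating subcategory, the quotient in [HR1] is the exact hull of a localization $\mathcal E/\mathcal A$, which is only one-sided exact. We determine which categories occur as such localizations.

**Theorem 1.4.** *A conflation category is equivalent to $\mathcal E/\mathcal A$, for an exact category $\mathcal E$ and a deflation-percolating subcategory $\mathcal A$, if and only if it is deflation-exact and satisfies axiom R0\*. One can take $\mathcal A$ admissibly deflation-percolating and $\mathcal E$ of global dimension at most two.*

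This extends Auslander's formula for exact categories [HKR] to the one-sided setting. By contrast, if $\mathcal E$ is weakly idempotent complete of global dimension at most one, then $\mathcal E/\mathcal A$ is always exact [HR2, theorem 1.5].

## 2. Preliminaries

Categories are essentially small, except for categories of sheaves and their derived categories. In examples we tacitly bound cardinalities. Subcategories are full and closed under isomorphisms.

### 2.1. Exact and one-sided exact categories

We use the terminology of [HR1]. A *conflation category* is an additive category with an isomorphism-closed class of kernel-cokernel pairs $X\rightarrowtail Y\twoheadrightarrow Z$. The first map is an *inflation* and the second a *deflation*. The category is *deflation-exact* if $1_0$ is a deflation, deflations compose (R1), and pullbacks of deflations exist and are deflations (R2). Axiom R0\* asks that every $X\to0$ be a deflation; split sequences are then conflations.

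A non-empty subcategory $\mathcal A$ is a *Serre subcategory* if the middle term of a conflation lies in $\mathcal A$ exactly when both outer terms do. A *quasi-abelian* category is an exact category in which every morphism has an admissible kernel and an admissible cokernel.

Every exact category $\mathcal E$ is an extension-closed subcategory of an abelian category $\mathcal G$ such that:

- the conflations are the short exact sequences with terms in $\mathcal E$;
- the embedding preserves kernels;
- $\mathbf D^b(\mathcal E)\to\mathbf D^b(\mathcal G)$ is fully faithful.

One can take the category of left exact functors [TT, A.7], [Ke, theorem 12.1]. If $\mathcal E$ is quasi-abelian, one can instead take its *left heart* [Sn, §1.2]. In that case $\mathcal E$ is closed under subobjects in $\mathcal G$, every object of $\mathcal G$ is a quotient of an object of $\mathcal E$, and $\mathbf D^b(\mathcal E)\simeq\mathbf D^b(\mathcal G)$.

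### 2.2. Derived categories

We regard $\mathbf D^b(\mathcal E)$ as a stable $\infty$-category and use the following facts.

**(D1)** $\mathcal E$ is a full extension-closed subcategory of $\mathbf D^b(\mathcal E)$. For $X,Y\in\mathcal E$, the group $\operatorname{Hom}(X,Y[n])$ vanishes for $n<0$ and is the Yoneda group $\operatorname{Ext}^n_{\mathcal E}(X,Y)$ for $n\ge0$ [Po1, appendix A].

**(D2)** For a stable $\infty$-category $\mathcal S$, exact functors $\mathbf D^b(\mathcal E)\to\mathcal S$ are equivalent, by restriction, to additive functors $\mathcal E\to\mathcal S$ taking conflations to fibre sequences [BCKW, corollary 7.4.12], [Kl].

**(D3)** Let $\mathcal F$ be an additive extension-closed subcategory of a triangulated category with $\operatorname{Hom}(\mathcal F,\mathcal F[-1])=0$. The triangles with terms in $\mathcal F$ define an exact structure on $\mathcal F$, and $\operatorname{Ext}^1_{\mathcal F}(X,Y)=\operatorname{Hom}(X,Y[1])$ [Dy].

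### 2.3. $K$-theory

We write $K$ for connective $K$-theory and $KH$ for homotopy $K$-theory.

**(K1)** Let $\mathcal P$ be extension-closed in an abelian category $\mathcal M$. Suppose every object of $\mathcal M$ is a quotient of an object of $\mathcal P$, and every epimorphism with source in $\mathcal P$ has kernel in $\mathcal P$. Then $K(\mathcal P)\simeq K(\mathcal M)$ [Qu, theorem 3] and $\mathbf D^b(\mathcal P)\simeq\mathbf D^b(\mathcal M)$ [Ke, §12].

**(K2)** Let $\mathcal B$ be closed under finite sums, subobjects and quotients in an abelian category $\mathcal M$. If every object of $\mathcal M$ has a finite filtration with subquotients in $\mathcal B$, then $K(\mathcal B)\simeq K(\mathcal M)$ [Qu, theorem 4].

**(K3)** A stable $\infty$-category with a bounded t-structure has the same $K$-theory as its heart [Ba].

**(K4)** One has $K(\mathcal E)\simeq K(\mathbf D^b(\mathcal E))$ [TT, SW]. A thick subcategory $\mathcal N\subseteq\mathcal S$ gives a fibre sequence $K(\mathcal N)\to K(\mathcal S)\to K(\mathcal S/\mathcal N)$ [HLS, theorem 6.1].

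The invariant $KH$ is localizing, and $KH(\mathcal E)$ means $KH(\mathbf D^b(\mathcal E))$. Efimov proved (K2) and (K3) for $KH$ in all degrees [Ef].

## 3. The thick subcategory generated by a Serre subcategory

Throughout this section, $\mathcal E$ is an exact category and $\mathcal A$ is a Serre subcategory satisfying (K). We fix $\mathcal E\subseteq\mathcal G$ as in §2.1, and we take kernels, images and cokernels in $\mathcal G$. Axiom (K) then implies that every morphism $A\to Y$, with $A\in\mathcal A$ and $Y\in\mathcal E$, has its kernel and its image in $\mathcal A$.

### 3.1. Morphisms into objects of $\mathcal E$

The next lemma extends this property to targets that need not lie in $\mathcal E$.

**Lemma 3.1.** *Let $I\subseteq Y$ with $I\in\mathcal A$ and $Y\in\mathcal E$. Let $u\colon A\to Y/I$ be a morphism with $A\in\mathcal A$. Then $\ker u$ and the preimage of $\operatorname{im}u$ in $Y$ both lie in $\mathcal A$.*

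*Proof.* The pullback $P=Y\times_{Y/I}A$ is an extension of $A$ by $I$, so $P\in\mathcal A$. The two objects in question are the kernel and the image of the projection $P\to Y$. ∎

We use three subcategories of $\mathcal G$:

- $\mathcal W_1$ consists of the quotients $A_0/A_1$ with $A_1\subseteq A_0$ both in $\mathcal A$;
- $\mathcal W$ is the extension closure of $\mathcal W_1$;
- $\mathcal T$ is the extension closure of the class of *all* quotients of objects of $\mathcal A$.

Thus $\mathcal A\subseteq\mathcal W_1\subseteq\mathcal W\subseteq\mathcal T$. Inductions below are on the length of a filtration with subquotients in the generating class.

**Lemma 3.2.** *Every morphism $g\colon M\to Y$ with $M\in\mathcal T$ and $Y\in\mathcal E$ has its image in $\mathcal A$. In particular, $\mathcal T\cap\mathcal E=\mathcal A$.*

*Proof.* Choose $M'\subseteq M$ in $\mathcal T$ of smaller length such that $M/M'$ is a quotient of some $A\in\mathcal A$. By induction, $I=g(M')$ lies in $\mathcal A$. The composition $A\to M/M'\to Y/I$ has image $g(M)/I$, so $g(M)\in\mathcal A$ by lemma 3.1. For the last statement, take $g$ to be an identity. ∎

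### 3.2. A bounded t-structure

**Proposition 3.3.** *The subcategories $\mathcal W_1$ and $\mathcal W$ are closed under kernels and cokernels in $\mathcal G$. Moreover, $\mathcal W_1$ is closed under subobjects and quotients in the abelian category $\mathcal W$.*

*Proof.* Let $f\colon A_0/A_1\to B_0/B_1$ be a morphism in $\mathcal W_1$. Apply lemma 3.1 to $A_0\to B_0/B_1$. Its kernel $L$ and the preimage $J\subseteq B_0$ of its image lie in $\mathcal A$. Hence $\ker f=L/A_1$ and $\operatorname{coker}f=B_0/J$ lie in $\mathcal W_1$.

Next, let $f\colon M\to N$ with $M\in\mathcal W_1$ and $N\in\mathcal W$. We claim that $\ker f\in\mathcal W_1$ and $\operatorname{coker}f\in\mathcal W$. Choose $N'\subseteq N$ of smaller length with $N/N'\in\mathcal W_1$. Then $M'=\ker(M\to N/N')$ lies in $\mathcal W_1$, and $f$ restricts to $f'\colon M'\to N'$. We have $\ker f=\ker f'$ and an exact sequence
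$$0\to\operatorname{coker}f'\to\operatorname{coker}f\to\operatorname{coker}(M\to N/N')\to0.$$
The claim follows by induction.

Now let $M\in\mathcal W$ be arbitrary. Choose $M'\subseteq M$ of smaller length with $M/M'\in\mathcal W_1$. By induction, $f|_{M'}$ has kernel and cokernel in $\mathcal W$. Let $f''\colon M/M'\to\operatorname{coker}(f|_{M'})$ be the induced map. Then $\operatorname{coker}f=\operatorname{coker}f''$, and $\ker f$ is an extension of $\ker f''$ by $\ker(f|_{M'})$. By the claim, both lie in $\mathcal W$.

Finally, let $N\subseteq M$ with $N\in\mathcal W$ and $M\in\mathcal W_1$. The claim applied to $M\to M/N$ gives $N\in\mathcal W_1$, and hence $M/N\in\mathcal W_1$. ∎

Write $\mathcal N=\mathbf D^b_{\mathcal A}(\mathcal E)$, and identify $\mathbf D^b(\mathcal E)$ with its essential image in $\mathbf D^b(\mathcal G)$.

**Corollary 3.4.** *The subcategory $\mathcal N$ consists of the objects of $\mathbf D^b(\mathcal G)$ whose cohomologies lie in $\mathcal W$. It has a bounded t-structure with heart $\mathcal W$, and $\mathcal N\cap\mathcal E=\mathcal A$.*

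*Proof.* By proposition 3.3, these objects form a thick subcategory of $\mathbf D^b(\mathcal G)$ that is stable under truncation. As a triangulated subcategory it is generated by $\mathcal W$, hence by $\mathcal W_1$, hence by $\mathcal A$. So it lies in $\mathbf D^b(\mathcal E)$ and equals $\mathcal N$. The last statement follows from lemma 3.2. ∎

### 3.3. Vanishing of negative morphisms

Let $\pi\colon\mathbf D^b(\mathcal E)\to\mathcal D=\mathbf D^b(\mathcal E)/\mathcal N$ be the Verdier quotient.

**Lemma 3.5.** *Let $N\in\mathcal N$ and $Y\in\mathcal E$. Every morphism $N\to Y$ factors through a morphism $N'\to Y$, where $N'\in\mathcal N$ has no cohomology in negative degrees, $H^0N'\in\mathcal A$, and $H^0N'\to Y$ is a monomorphism.*

*Proof.* The morphism factors through $\tau_{\ge0}N\in\mathcal N$. By lemma 3.2, the induced map $H^0N\to Y$ has image $I\in\mathcal A$. Its kernel $L$ therefore lies in $\mathcal W$. The composition $L\to\tau_{\ge0}N\to Y$ is zero, so the morphism factors through $N'=\operatorname{cone}(L\to\tau_{\ge0}N)$. This object lies in $\mathcal N$, has no negative cohomology, and satisfies $H^0N'=I$. ∎

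**Proposition 3.6.** *Let $X,Y\in\mathcal E$.*

1. *$\operatorname{Hom}_{\mathcal D}(\pi X,\pi Y[-n])=0$ for all $n>0$.*
2. *A morphism $f\colon X\to Y$ satisfies $\pi f=0$ if and only if it factors through $\mathcal A$.*

*Proof.* (1) Represent a morphism by a fraction $X\to Z[-n]\leftarrow Y[-n]$, where $s\colon Y\to Z$ has fibre $N\in\mathcal N$. Factor $N\to Y$ through $N'$ as in lemma 3.5, and put $Z'=\operatorname{cone}(N'\to Y)$. The map $s'\colon Y\to Z'$ vanishes on $N$, so it factors through $s$. Hence the given morphism is also represented by a fraction $X\to Z'[-n]\leftarrow Y[-n]$.

As $H^0N'\to Y$ is monic, $Z'$ has no cohomology in negative degrees. Therefore $\operatorname{Hom}(X,Z'[-n])=0$.

(2) If $\pi f=0$, then $f$ factors through an object of $\mathcal N$, and hence through some $N'$ as in lemma 3.5. The map $X\to N'$ factors through $H^0N'\in\mathcal A$. The converse is clear. ∎

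## 4. Quotients of (one-sided) exact categories

In §§4.1–4.3, we keep the assumptions and notation of section 3.

### 4.1. The quotient is an exact category

**Definition 4.1.** The *quotient* $\mathcal F=\mathcal E/\!\!/\mathcal A$ is the extension closure of $\pi(\mathcal E)$ in $\mathcal D$. The functor $Q\colon\mathcal E\to\mathcal F$ is the restriction of $\pi$.

By proposition 3.6 and induction, $\operatorname{Hom}_{\mathcal D}(\mathcal F,\mathcal F[-n])=0$ for $n>0$. So the mapping spaces of $\mathcal F$ are discrete, and $\mathcal F$ is an ordinary category. By (D3) it is an exact category, and $Q$ is exact.

From here on, the construction is formal. Similar arguments are used for exact hulls in [HR2] and [HM, §2].

**Theorem 4.2.** *Statements (1)–(3) of theorem 1.1 hold for $Q\colon\mathcal E\to\mathcal F$.*

*Proof.* Statement (2) follows from corollary 3.4 and proposition 3.6.

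We prove (3). Let $\iota\colon\mathcal F\to\mathbf D^b(\mathcal F)$ be the embedding. By (D2), the inclusion $\mathcal F\subseteq\mathcal D$ extends to an exact functor $\rho\colon\mathbf D^b(\mathcal F)\to\mathcal D$. The functor $\mathbf D^b(Q)$ vanishes on $\mathcal N$, so it equals $\sigma\pi$ for an exact functor $\sigma\colon\mathcal D\to\mathbf D^b(\mathcal F)$. The functors $\rho\sigma\pi$ and $\pi$ agree on $\mathcal E$. Hence $\rho\sigma\simeq\mathrm{id}$, and $\sigma$ is faithful.

The functor $\sigma$ maps $\pi(\mathcal E)$ into the extension-closed subcategory $\iota(\mathcal F)$, so it maps $\mathcal F$ into $\iota(\mathcal F)$. By (D1) and (D3), $\rho$ restricts to an equivalence $\iota(\mathcal F)\to\mathcal F$, and it is bijective on morphisms of degree at most one between objects of $\iota(\mathcal F)$. It follows that $\sigma\colon\mathcal F\to\iota(\mathcal F)$ is an equivalence with the same property.

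By (D1), a morphism of degree $n\ge2$ between objects of $\iota(\mathcal F)$ is a composition of $n$ morphisms of degree one between such objects. So $\sigma$ is also surjective in these degrees. Since $\mathcal F$ generates $\mathcal D$ and $\iota(\mathcal F)$ generates $\mathbf D^b(\mathcal F)$, the functor $\sigma$ is an equivalence.

We prove (1). Let $\mathcal E'$ be an exact category. By (3) and (D2), restriction along $Q$ identifies the exact functors $\mathcal F\to\mathbf D^b(\mathcal E')$ with the exact functors $\mathcal E\to\mathbf D^b(\mathcal E')$ that vanish on $\mathcal A$. As $\mathcal E'$ is extension-closed in $\mathbf D^b(\mathcal E')$, a functor on $\mathcal F$ takes values in $\mathcal E'$ exactly when its restriction to $\mathcal E$ does. ∎

### 4.2. The localization sequence

**Theorem 4.3.** *Statement (4) of theorem 1.1 holds. In particular, there is a long exact sequence*
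$$\cdots\to K_1(\mathcal E)\to K_1(\mathcal E/\!\!/\mathcal A)\to K_0(\mathcal A)\to K_0(\mathcal E)\to K_0(\mathcal E/\!\!/\mathcal A)\to0.$$

*Proof.* By (K4) and theorem 4.2, it suffices to show that each map in
$$K(\mathcal A)\to K(\mathcal W_1)\to K(\mathcal W)\to K(\mathcal N)$$
is an equivalence. For the first map, use (K1); its hypothesis on kernels holds by lemma 3.1. For the second, use (K2) and proposition 3.3. For the third, use (K3) and corollary 3.4. The same argument applies to $KH$. Surjectivity on $K_0$ is clear from definition 4.1. ∎

Statements (1)–(4) are self-dual, so this proves theorem 1.2(1).

### 4.3. The saturation property

**Proposition 4.4.** *Suppose that every morphism of $\mathcal E$ has an admissible kernel. Then $Q(f)$ is invertible if and only if $f$ is a weak isomorphism.*

*Proof.* Clearly $Q$ inverts weak isomorphisms. Conversely, let $f\colon X\to Y$ with $Q(f)$ invertible. By corollary 3.4, $\ker f$ and $\operatorname{coker}f$ lie in $\mathcal W$. So $\ker f\in\mathcal W\cap\mathcal E=\mathcal A$, and $X\to\operatorname{im}f$ is a deflation with kernel in $\mathcal A$.

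Choose a filtration $\operatorname{im}f=X_0\subseteq\dots\subseteq X_n=Y$ with subquotients in $\mathcal W_1$. Suppose $X_i\in\mathcal E$, and write $X_{i+1}/X_i=A_0/A_1$. The pullback $P=X_{i+1}\times_{A_0/A_1}A_0$ fits into exact sequences
$$0\to X_i\to P\to A_0\to0,\qquad 0\to A_1\to P\to X_{i+1}\to0.$$
The first gives $P\in\mathcal E$. Then $X_{i+1}=\operatorname{im}(P\to Y)$ lies in $\mathcal E$ as well. So both sequences are conflations, and $X_i\rightarrowtail P\twoheadrightarrow X_{i+1}$ is a weak isomorphism. ∎

This completes the proof of theorem 1.1.

**Corollary 4.5.** *Let $\mathcal A$ be a Serre subcategory of a quasi-abelian category $\mathcal E$.*

1. *The weak isomorphisms satisfy the 2-out-of-3 property. They are stable under adding a morphism that factors through $\mathcal A$.*
2. *The map $\mathcal B\mapsto Q^{-1}\mathcal B$ is a bijection from the Serre subcategories of $\mathcal E/\!\!/\mathcal A$ to the Serre subcategories of $\mathcal E$ containing $\mathcal A$. The category $\mathcal E/\!\!/Q^{-1}\mathcal B$ is the quotient of $\mathcal E/\!\!/\mathcal A$ by $\mathcal B$.*

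*Proof.* Part (1) follows from proposition 4.4. For (2), every object of $\mathcal E/\!\!/\mathcal A$ is an iterated extension of objects $Q(X)$. So $\mathcal B$ is the extension closure of $Q(Q^{-1}\mathcal B)$. This gives injectivity and, by the universal property, the last statement. If $\mathcal A'\supseteq\mathcal A$ is a Serre subcategory, then the kernel of $\mathcal E/\!\!/\mathcal A\to\mathcal E/\!\!/\mathcal A'$ has preimage $\mathcal A'$, by theorem 1.1(2). ∎

### 4.4. One-sided exact categories

Let $\mathcal C$ be a deflation-exact category in which every morphism has an admissible kernel. Then $\mathcal C$ satisfies R0\*. Let $\mathcal G$ be the category of additive sheaves on $\mathcal C$, for the topology whose covers are the deflations.

The Yoneda embedding $\mathcal C\to\mathcal G$ is exact and preserves kernels. The extension closure $\overline{\mathcal C}$ of its image is the *exact hull*: the embedding $\mathcal C\to\overline{\mathcal C}$ is 2-universal among exact functors to exact categories [Ro], [HR1, §5.3]. It induces an equivalence $\mathbf D^b(\mathcal C)\simeq\mathbf D^b(\overline{\mathcal C})$ [HR2, theorem 1.3].

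Since kernels are admissible, the image in $\mathcal G$ of a morphism of $\mathcal C$ lies in $\mathcal C$. For the same reason, a morphism of $\mathcal C$ that is epic in $\mathcal G$ is a deflation.

**Proposition 4.6.** *Let $\mathcal A\subseteq\mathcal C$ be a Serre subcategory, with extension closure $\overline{\mathcal A}\subseteq\overline{\mathcal C}$. Then $\overline{\mathcal A}$ is a Serre subcategory satisfying (K). Every morphism from $\overline{\mathcal A}$ to $\mathcal C$ has its image in $\mathcal A$.*

*Proof.* We first check that lemma 3.1 holds for $\mathcal A\subseteq\mathcal C$. Consider the pullback $P\subseteq Y\oplus A$ from its proof. As $P\to A$ is an epimorphism of sheaves, some deflation $X\twoheadrightarrow A$ lifts to $P$. Then $P$ is the image of a morphism $X\oplus I\to Y\oplus A$, so $P\in\mathcal C$. Thus $I\to P\to A$ is a conflation and $P\in\mathcal A$. The rest of the proof is unchanged.

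Let $g\colon N\to Y$ with $N\in\overline{\mathcal A}$ and $Y\in\mathcal C$. Filter $N$ by subobjects $N_i$ with subquotients in $\mathcal A$. Applying the lemma successively to the maps $N_{i+1}/N_i\to Y/g(N_i)$ shows that each $g(N_i)$ lies in $\mathcal A$. It also shows that the kernels of these maps lie in $\mathcal A$. These kernels are the subquotients of a filtration of $\ker g$, so $\ker g\in\overline{\mathcal A}$.

Now let $Y\in\overline{\mathcal C}$ be an extension of $Y''$ by $Y'$, both of smaller length. By induction, $L=\ker(N\to Y'')$ lies in $\overline{\mathcal A}$. We have $\ker g=\ker(L\to Y')$, and $\operatorname{im}g$ is an extension of $\operatorname{im}(N\to Y'')$ by $\operatorname{im}(L\to Y')$. So every morphism from $\overline{\mathcal A}$ to $\overline{\mathcal C}$ has kernel and image in $\overline{\mathcal A}$. This gives (K). Applied to deflations, it gives the Serre property. ∎

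*Proof of theorem 1.2(2).* Put $\mathcal C/\!\!/\mathcal A=\overline{\mathcal C}/\!\!/\overline{\mathcal A}$. An exact functor on $\overline{\mathcal C}$ vanishes on $\mathcal A$ if and only if it vanishes on $\overline{\mathcal A}$, and these two subcategories generate the same thick subcategory. By proposition 4.6, a morphism of $\mathcal C$ that factors through $\overline{\mathcal A}$ factors through $\mathcal A$, and $\overline{\mathcal A}\cap\mathcal C=\mathcal A$. The statements now follow from theorems 4.2 and 4.3. ∎

## 5. Quotients of noetherian quasi-abelian categories

Throughout this section, $\mathcal E$ is a noetherian quasi-abelian category and $\mathcal A$ is a Serre subcategory. We take $\mathcal G$ to be the left heart and keep the notation of section 3. We show that $\mathcal W$ becomes a Serre subcategory after a tilt. This mechanism is known from the study of torsion pairs; compare [MS, §3] and [ALSV, §7].

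The abelian category $\mathcal G$ is noetherian, since its objects are quotients of objects of $\mathcal E$, and $\mathcal E$ is closed under subobjects. The class $\mathcal T$ is closed under quotients and extensions, so it is part of a torsion pair $(\mathcal T,\mathcal U)$. By [HRS], there is a bounded t-structure on $\mathbf D^b(\mathcal G)=\mathbf D^b(\mathcal E)$ with heart
$$\mathcal H=\{Z\mid H^0Z\in\mathcal U,\ H^1Z\in\mathcal T,\ H^iZ=0\text{ for }i\ne0,1\}.$$

**Lemma 5.1.** *The subcategory $\mathcal W[-1]$ is a Serre subcategory of $\mathcal H$.*

*Proof.* We first show that every $\varphi\colon M\to N$, with $M\in\mathcal T$ and $N\in\mathcal W$, has image in $\mathcal W$ and kernel in $\mathcal T$. Choose $M'\subseteq M$ that is a quotient of some $A\in\mathcal A$, with $M/M'\in\mathcal T$ of smaller length. Then $I=\varphi(M')=\operatorname{im}(A\to N)$ lies in $\mathcal W$. The object $M'\cap\ker\varphi$ is a quotient of $\ker(A\to N)\in\mathcal W$, so it lies in $\mathcal T$. The image and kernel of $\varphi$ are extensions of those of $M/M'\to N/I$ by these two objects. The assertion follows by induction.

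Now let $0\to U\to N[-1]\to V\to0$ be exact in $\mathcal H$, with $N\in\mathcal W$. Then $H^0U=0$, and there is an exact sequence
$$0\to H^0V\to H^1U\to N\to H^1V\to0.$$
By the first paragraph, $H^0V\in\mathcal T\cap\mathcal U=0$, and $H^1U$ and $H^1V$ lie in $\mathcal W$. Closure under extensions is clear. ∎

Thus $\mathcal N$ is generated by a Serre subcategory of $\mathcal H$, and the tilted t-structure descends to $\mathcal D$. Indeed, truncation triangles descend, and the required orthogonality follows as in lemma 3.5 and proposition 3.6, with the Serre property in place of lemma 3.2. Let $\mathcal B\subseteq\mathcal D$ be the heart. The functor $\pi$ is t-exact, so it restricts to an exact functor $\mathcal H\to\mathcal B$.

**Proposition 5.2.** *The category $\mathcal F=\mathcal E/\!\!/\mathcal A$ is contained in $\mathcal B$ and is closed under subobjects there. Hence every morphism of $\mathcal F$ has an admissible kernel.*

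*Proof.* Let $Y\in\mathcal E$. Its torsion subobject $I$ lies in $\mathcal A$ by lemma 3.2. So $\pi Y\cong\pi(Y/I)$, where $Y/I\in\mathcal U\subseteq\mathcal H$. It follows that $\mathcal F\subseteq\mathcal B$.

Let $Z\to\pi(Y/I)$ be a monomorphism in $\mathcal B$. Represent it by a morphism $Z'\to Y/I$ with $\pi Z'\cong Z$. Truncating for the tilted t-structure, we may assume that $Z'\in\mathcal H$. Then $Z\cong\pi U$, where $U$ is the image of $Z'\to Y/I$ in $\mathcal H$. We show that both $\pi(H^0U)$ and $\pi(H^1U[-1])$ lie in $\mathcal F$.

The cokernel of $U\to Y/I$ in $\mathcal H$ has no cohomology in degree $-1$, so $H^0U\to Y/I$ is monic in $\mathcal G$. Thus $H^0U=Y'/I$ for a subobject $Y'\subseteq Y$. We have $Y'\in\mathcal E$, so $\pi(H^0U)\cong\pi Y'\in\mathcal F$.

The object $H^1U\in\mathcal T$ is an iterated extension of quotients $A/L$ with $A\in\mathcal A$. Here $L\in\mathcal E$, and $\pi((A/L)[-1])\cong\pi L$. So $\pi(H^1U[-1])\in\mathcal F$, and hence $Z\in\mathcal F$.

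A subobject of an extension is an extension of subobjects, so $\mathcal F$ is closed under subobjects in $\mathcal B$. The kernel and image in $\mathcal B$ of a morphism of $\mathcal F$ therefore lie in $\mathcal F$, and they form a conflation with its source. ∎

*Proof of theorem 1.3.* By the universal property, $(\mathcal E/\!\!/\mathcal A)^{op}\simeq\mathcal E^{op}/\!\!/\mathcal A^{op}$. Applying proposition 5.2 to $\mathcal E$ and to $\mathcal E^{op}$ shows that every morphism of $\mathcal E/\!\!/\mathcal A$ has an admissible kernel and an admissible cokernel. ∎

## 6. One-sided exact categories as localizations

We now prove theorem 1.4. Recall that $\mathcal E/\mathcal A$ is the localization at the weak isomorphisms. Its conflations are the sequences isomorphic to images of conflations. If $\mathcal E$ is exact and $\mathcal A$ is deflation-percolating, then $\mathcal E/\mathcal A$ is deflation-exact and satisfies R0\* [HR1, theorem 5.7]. A Serre subcategory of an exact category is *admissibly deflation-percolating* if every morphism with target in it is a deflation followed by an inflation. Such a subcategory is deflation-percolating [HR1, §6.1].

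For the converse, fix a deflation-exact category $\mathcal C$ satisfying R0\*. We use the dual of the category of admissibly presented functors from [HKR], realized in the homotopy category $\mathbf K^b(\mathcal C)$.

**Lemma 6.1.** *Consider a morphism $(v,w,u)$ from a split conflation $V\to V\oplus U\to U$ to a conflation $V'\rightarrowtail W'\twoheadrightarrow U'$. If $v$ and $u$ are deflations, then so is $w$, and $\ker v\to\ker w\to\ker u$ is a conflation.*

*Proof.* Factor $w$ as $V\oplus U\xrightarrow{v\oplus1}V'\oplus U\xrightarrow{w'}W'$. The first map is a pullback of $v$. The second is the pullback of $u$ along $W'\to U'$, by [HR1, proposition 3.7]. So both are deflations, with kernels $\ker v$ and $\ker u$ respectively. Hence $w$ is a deflation. The map $\ker w\to\ker w'$ is a pullback of $v\oplus1$, so it is a deflation with kernel $\ker v$. ∎

Call a complex $U=(U^0\to U^1\to U^2)$, in degrees $0,1,2$, *good* if $U^1\to U^2$ is a deflation and the induced map $U^0\to ZU:=\ker(U^1\to U^2)$ is a deflation. Put $HU=\ker(U^0\to ZU)$. Let $\mathcal E\subseteq\mathbf K^b(\mathcal C)$ consist of the objects isomorphic to good complexes. It contains $\mathcal C$ in degree zero, and $H\colon\mathcal E\to\mathcal C$ is right adjoint to the inclusion.

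*Proof of theorem 1.4.*

**Step 1: $\mathcal E$ is exact, and $H$ is an exact functor.** For $U$ good and $X\in\mathcal C$, the sequence
$$0\to\operatorname{Hom}(U^2,X)\to\operatorname{Hom}(U^1,X)\to\operatorname{Hom}(U^0,X)$$
is exact. So $\operatorname{Hom}(U,X[-n])=0$ for $n>0$. By stupid truncation, $\operatorname{Hom}(U,V[-1])=0$ for all good $V$.

An extension of $U$ by $V$ is represented by a degreewise split sequence $V\to W\to U$. Lemma 6.1, applied in degrees $1$ and $2$, shows that $W^1\to W^2$ is a deflation and that $ZV\to ZW\to ZU$ is a conflation. A second application shows that $W$ is good and that $HV\to HW\to HU$ is a conflation. Now use (D3).

**Step 2: the kernel $\mathcal A$ of $H$ is admissibly deflation-percolating.** It is a Serre subcategory, and its good complexes are the conflations of $\mathcal C$. For $U$ good, put
$$U'=(U^0\to ZU\to0),\qquad U''=(ZU\to U^1\to U^2)\in\mathcal A.$$
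The cone of $U'\to U$ is homotopy equivalent to $U''$, so $U'\rightarrowtail U\twoheadrightarrow U''$ is a conflation in $\mathcal E$.

Let $A\in\mathcal A$. For a chain map $U'\to A$, the component $ZU\to A^1$ lifts to the kernel $A^0$ of $A^1\to A^2$, and this lift is a null-homotopy. So every map $U\to A$ factors through $U''$. It remains to factor a morphism of conflations
$$c=(X\to Y\to Z)\longrightarrow c'=(X'\to Y'\to Z').$$
By [HR1, propositions 3.7 and 3.9], it factors through a conflation $c''=(X'\to P\to Z)$, and the sequences
$$a=(X\to X'\oplus Y\to P),\qquad b=(P\to Y'\oplus Z\to Z')$$
are conflations. Cancelling an identity summand in each cone gives $\operatorname{cone}(c\to c'')\cong a[1]$ and $\operatorname{cone}(c''\to c')\cong b$. So $c\to c''$ is a deflation and $c''\to c'$ is an inflation in $\mathcal E$.

**Step 3: $\mathcal E/\mathcal A\simeq\mathcal C$.** The functor $H$ inverts weak isomorphisms, and it restricts to the identity on $\mathcal C$. The counit factors as $HU\to U'\to U$. The first map is a deflation with kernel $(HU\to U^0\to ZU)\in\mathcal A$. The second is an inflation with cokernel $U''\in\mathcal A$. So the counit is a weak isomorphism, and $H$ induces an exact equivalence $\mathcal E/\mathcal A\to\mathcal C$.

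This equivalence also reflects conflations. Indeed, a conflation $X\rightarrowtail Y\twoheadrightarrow Z$ in $\mathcal C$ is the image under $H$ of the conflation $(Y\to Z\to0)\rightarrowtail Y\twoheadrightarrow Z$ in $\mathcal E$.

**Step 4: the global dimension.** Objects $X\in\mathcal C$ are injective in $\mathcal E$, since $\operatorname{Hom}(U,X[1])=0$ for degree reasons. For $U$ good, put $V=(U^1\to U^2\to0)$. The conflations $U\rightarrowtail U^0\twoheadrightarrow V$ and $V\rightarrowtail U^1\twoheadrightarrow U^2$ give an injective resolution of length two. ∎

## 7. Examples and applications

### 7.1. Comparison to other localization theories

For quasi-abelian categories, theorem 1.1 includes the quotients of [Ca, Sc, HR1] and the Verdier localization of [HR2]. For general exact categories, theorem 1.2 includes the admissibly percolating subcategories. It does not replace the theory of general percolating subcategories, which requires no kernels.

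Quotients of exact categories have also been studied among exact dg categories and exact $\infty$-categories [Ch, MO, HM]. In those settings the quotient may have higher morphisms, and proposition 3.6 says that ours does not.

The recent localization theorems of Winges [Wi] and of Harpaz and Marlowe [HM] assume that the subcategory is strongly filtering, or special on both sides. The latter paper stresses the need for a self-dual hypothesis. In a quasi-abelian category, the Serre condition alone is such a hypothesis.

### 7.2. Banach and Fréchet spaces

The reflexive, superreflexive and Asplund spaces form Serre subcategories of the quasi-abelian category of Banach spaces, as do the spaces of non-trivial type [CG]. The nuclear spaces and the Schwartz spaces form Serre subcategories of the category of Fréchet spaces [RD]. By theorem 1.1, each of these classes is the kernel of a universal exact functor.

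Let $X$ be a separable Banach space and $Z$ an infinite-dimensional one. Using a basic sequence in $Z$, one constructs an injective nuclear operator $X\to Z$ and a nuclear operator $Z\to X$ with dense range. So a percolating subcategory that contains one infinite-dimensional space contains all separable spaces.

Take $\mathcal A$ to be the reflexive spaces. The inclusion $f\colon\ell_1\to\ell_2$ is monic, and $Q(f)=0$. The right Ore condition for $f$ and $0\to\ell_2$ would give a weak isomorphism $t$ with target $\ell_1$ such that $ft=0$. Then $t=0$, so $Q(\ell_1)=0$, contradicting theorem 1.1(2). Dually, the inclusion $\ell_2\to c_0$ shows that the left Ore condition fails. The same two maps show that $Q$ preserves neither kernels nor cokernels.

The exact functor $X\mapsto X^{**}/X$ factors through the quotient. An operator is weakly compact exactly when it factors through a reflexive space [DFJP]. So the algebra of operators on $X$ modulo the weakly compact ones embeds in $\operatorname{End}(QX)$.

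### 7.3. Categories with a duality

In the category of locally compact abelian groups, the groups $\mathbb R^a\times\mathbb T^b\times\mathbb Z^c\times F$, with $F$ finite, form a Serre subcategory stable under Pontryagin duality. It is not percolating on either side, because of the monomorphism $\mathbb R_{\mathrm{disc}}\to\mathbb R$ and its dual. Theorem 1.1 provides a quotient and a localization sequence. By the universal property, the duality descends to the quotient.

Finite flat commutative group schemes over a discrete valuation ring of mixed characteristic form a quasi-abelian category [An]. It is noetherian. Indeed, in an ascending chain of subobjects $H_n\to G$, the generic fibres stabilize. From then on, the rings $\mathcal O(H_n)$ form a descending chain of lattices containing the image of $\mathcal O(G)$, which is itself a lattice. By Cartier duality, the opposite category is noetherian too. Theorem 1.3 shows that all Serre quotients of this category are quasi-abelian.

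### 7.4. On the role of the hypotheses

**Example 7.1.** Axiom (K) cannot be replaced by the existence of kernels. Let $k$ be a field and $R=k[\varepsilon]/(\varepsilon^2)$. Let $\mathcal E$ be the category of finitely generated $R$-modules with the split exact structure. The free modules form a Serre subcategory $\mathcal A$. Exact functors on $\mathcal E$ are just additive functors, so the universal quotient is the stable category, which is $\operatorname{mod}k$.

The functor $\mathcal E\to\operatorname{mod}k$ has an exact section. A localization sequence would therefore force $R^\times=K_1(\mathcal A)\to K_1(\mathcal E)$ to be injective. Now write $\varepsilon=ip$, with $p\colon R\to k$ and $i\colon k\to R$. Then $pi=0$, so in $K_1(\mathcal E)$ we have
$$[1+\varepsilon]=[1+ip]=[1+pi]=0.$$
So statement (4) of theorem 1.1 fails. Since $\mathbf D^b_{\mathcal A}(\mathcal E)=\mathbf K^b(\mathcal A)$ here, (K4) shows that statement (3) fails as well.

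**Example 7.2.** The chain conditions in theorem 1.3 cannot be dropped. Let $\mathcal E$ be the category of complete Hausdorff vector spaces over a discrete field $k$ having a countable base of neighbourhoods of zero consisting of subspaces. It is quasi-abelian, and all its conflations split [Po2]. Let $\mathcal A$ consist of the discrete spaces. As in example 7.1, $\mathcal E/\!\!/\mathcal A$ is the quotient by the ideal of morphisms factoring through $\mathcal A$.

Let $X=\prod_n k^{(\mathbb N)}$, with discrete factors, and let $Y=\prod_n Y_n$, where $Y_n=k^{\mathbb N}$ has the product topology. Suppose that the inclusion $f\colon X\to Y$ has a cokernel $c\colon Y\to C$ in the quotient. Then $cf$ has open kernel. By density, $c$ vanishes on $Y_m$ for large $m$.

The projection $p_m\colon Y\to Y_m$ satisfies $Q(p_mf)=0$, so $p_m$ factors through $c$ in the quotient. Restricting to $Y_m$ gives $Q(1_{Y_m})=0$. This is impossible, since $Y_m$ is not discrete.
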